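# Critical penalties and sharp oracle inequalities for mean square estimation of the coefficients of a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional diffusion is observed at times $\Delta,\dots,(n+1)\Delta$. We study the penalized least squares estimators of its coefficients on $A=[0,1]$ introduced by Comte, Genon-Catalot and Rozenholc. We determine the critical penalty per dimension: it is $\int_A\sigma^2/(n\Delta)$ for the drift and $2\int_A\sigma^4/n$ for the diffusion coefficient. Below these values the procedure overfits. Above them, an oracle inequality without logarithmic loss holds path by path, with no bound on the dimension of the models and no stationarity, mixing or recurrence. Twice an estimate of the critical penalty gives a fully data-driven drift estimator whose oracle inequality has leading constant arbitrarily close to one. The same holds for the diffusion coefficient when the path explores all of $A$.

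## 1. Introduction

Let $(X_t)$ solve
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t, \tag{1}$$
and suppose that $X_\Delta,\dots,X_{(n+1)\Delta}$ are observed. Comte, Genon-Catalot and Rozenholc [7] estimate $b$ and $\sigma^2$ on $A=[0,1]$ by least squares in piecewise polynomial spaces $S_m$ of dimension $D_m$, and select $m$ by penalization. Their Theorem 1 states that, in the empirical norm,
$$\mathbb E\|\hat b_{\hat m}-b1_A\|_n^2\le C\inf_m\big(\|b_m-b1_A\|^2+\mathrm{pen}(m)\big)+K'\Delta+\frac{K''}{n\Delta}, \tag{2}$$
where $b_m$ is the projection of $b$ on $S_m$. Their Theorem 2 is the analogue for $\sigma^2$.

Three kinds of conditions are imposed there. The process is stationary and geometrically $\beta$-mixing. The dimensions are bounded by $N_n=o(n\Delta/\ln^2n)$. The penalty is at least $\kappa\sigma_1^2D_m/(n\Delta)$, where $\sigma_1$ bounds $\sigma$ on $\mathbb R$ and $\kappa$ is an unspecified universal constant. The authors ask whether $\sigma_1^2$ can be replaced by $\mathbb E\sigma^2(X_0)$, the quantity behind their numerical work.

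Later work relaxed some of these conditions. Löcherbach, Loukianova and Loukianov [16] use regeneration to treat continuously observed positive recurrent diffusions without stationarity or exponential mixing. Comte and Genon-Catalot [6] allow a non-compact estimation set in the stationary case. Sharp constants were obtained for other estimators of an ergodic drift by Dalalyan [8] and by Galtchouk and Pergamenshchikov [12]. Delattre and Gaïffas [9] obtain random pointwise rates under a martingale assumption.

Critical penalties were found by Birgé and Massart [3] in Gaussian models, together with the principle that twice the critical penalty is optimal. Arlot and Massart [2] extended this to regressograms with independent heteroscedastic data. For a diffusion, the design is generated by the noise, so one cannot condition on it. For general adapted designs, the noise captured by unregularized least squares has no nontrivial bound, even in dimension two (Chen et al. [5]).

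In this paper we keep the estimators of [7] and improve both of their theorems.

- We find the exact critical penalties. The question in [7] has a negative answer: $\sigma_1^2$ can be lowered to $\int_A\sigma^2$, but no universal multiple of $\mathbb E\sigma^2(X_0)$ works.
- We remove the bound on the dimensions and every assumption on the long-run behaviour of the process.
- With a data-driven penalty, we compare the loss with the smallest loss in the collection, with leading constant $1+\varepsilon$.
- For smooth drifts, the remainder $\Delta$ in (2) becomes $\Delta^2$.

To our knowledge, neither the critical constants nor an inequality free of a maximal dimension was available for discretely observed diffusions, even stationary ones. We do not treat a penalty exactly equal to the critical one, nor the trigonometric and wavelet spaces also mentioned in [7].

Section 2 gives the framework. Sections 3 and 4 treat the drift and the diffusion coefficient, and Section 5 gives examples. Section 6 derives the theorems from one proposition, which is proved in Section 7.

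## 2. Framework and assumptions

### 2.1. Model assumptions

Throughout, $0<\Delta\le1\le n\Delta$. Put $A=[0,1]$, $A'=[-1,2]$ and $A''=(-2,3)$.

**Assumption 1.** The functions $b,\sigma$ are Borel, $|b(x)|+|\sigma(x)|\le L(1+|x|)$, and $X$ is a time-homogeneous strong Markov solution of (1). The law of $X_0$ is arbitrary.

**Assumption 2.** For $x,y\in A''$, we have $\sigma(x)\ge\sigma_0>0$, $|b(x)-b(y)|\le L|x-y|$ and $|\sigma(x)-\sigma(y)|\le L|x-y|^{1/2}$.

**Assumption 3.** Let $\alpha\in[1,2]$. The function being estimated is $L$-Lipschitz on $A''$. If $\alpha>1$, its derivative is Hölder of order $\alpha-1$ there, with constant $L$.

The assumptions of [7] imply these, with $\alpha=1$ for $b$ and $\alpha=2$ for $\sigma^2$.

Write $x_k=X_{k\Delta}$, $n_I=\#\{k\le n:x_k\in I\}$ and $T_A=\Delta n_A$. Put $\|t\|_n^2=n^{-1}\sum_{k\le n}t^2(x_k)$ and $t_A=t1_A$.

### 2.2. Spaces of approximation

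Fix an integer $r_{\max}\ge0$. Let $\mathcal M$ be the infinite set of all $m=(p,r)$ with $p\ge0$ and $0\le r\le r_{\max}$. The space $S_m$ consists of the functions that vanish outside $A$ and are polynomials of degree at most $r$ on each dyadic interval of length $2^{-p}$. Its dimension is $D_m=2^p(r+1)$. We denote by $\mathcal M_n$ any nonempty subset of $\mathcal M$, possibly random or infinite.

Positive constants $c,C,K$ may change from line to line. They depend only on $L,\sigma_0,r_{\max}$ and on the parameters of the statement: $\varepsilon$, $\nu$, $\kappa$ and the distance from $\kappa$ to its critical value. The letter $\zeta$ denotes a nonnegative random variable, the same for all $m$, such that $\mathbb E\zeta^q\le C_q$ for every $q$. None of these bounds depends on $n$, $\Delta$ or the law of $X_0$.

## 3. Drift estimation

### 3.1. The estimators

Let $Y_k=(x_{k+1}-x_k)/\Delta$ and $\gamma_n(t)=n^{-1}\sum_{k\le n}(Y_k-t(x_k))^2$. Choose
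$$\hat b_m\in\arg\min_{t\in S_m}\gamma_n(t),\qquad \hat m\in\arg\min_{m\in\mathcal M_n}\big[\gamma_n(\hat b_m)+\mathrm{pen}(m)\big]. \tag{3}$$
Let $\hat p$ be the largest integer with $4^{\hat p}\le1\vee T_A$. The remainder in this section is
$$\mathcal R_n=K\Delta^\alpha\frac{n_A}n+\frac{\zeta}{n\Delta}.$$

### 3.2. The critical penalty

**Theorem 1.** *Let Assumptions 1–3 hold.*

(i) *If $\mathrm{pen}(m)\ge\kappa D_m/(n\Delta)$ with $\kappa>\int_A\sigma^2$, then almost surely*
$$\|\hat b_{\hat m}-b_A\|_n^2\le C\inf_{m\in\mathcal M_n}\Big(\inf_{t\in S_m}\|t-b_A\|_n^2+\mathrm{pen}(m)\Big)+\mathcal R_n. \tag{4}$$

(ii) *If $\mathrm{pen}(m)=\kappa D_m/(n\Delta)$ with $0<\kappa<\int_A\sigma^2$, and $\mathcal M_n$ contains a model with $p=\hat p$, then almost surely*
$$\|\hat b_{\hat m}-b_A\|_n^2\ge c\,\frac{T_A^{1/2}}{n\Delta}-\mathcal R_n. \tag{5}$$

In the stationary case, taking expectations in (4) gives (2). Any universal constant larger than $1$ is therefore admissible in Theorem 1 of [7].

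Since $b$ is Lipschitz, the infimum in (4) over $\mathcal M$ is at most $C(1+T_A^{1/3})/(n\Delta)$ when $\mathrm{pen}(m)=\kappa D_m/(n\Delta)$. So (5) shows that a subcritical penalty loses a power of $T_A$.

Suppose that $b$ lies in a Hölder ball of order $\gamma\in[1,r_{\max}+1]$ on $A''$. With $\mathcal M_n=\mathcal M$ and $\mathrm{pen}(m)=\kappa D_m/(n\Delta)$, part (i) gives, when $n_A\ge1$,
$$\frac1{n_A}\sum_{k\le n,\ x_k\in A}(\hat b_{\hat m}-b)^2(x_k)\le CT_A^{-2\gamma/(2\gamma+1)}+K\Delta^{\gamma\wedge2}+\frac{\zeta}{T_A}.$$
For ergodic models the first term is the minimax rate of Hoffmann [14]. If $\gamma\ge2$, it is attained under $n\Delta^3=O(1)$, instead of the condition $n\Delta^2\to0$ used in [7].

### 3.3. A data-driven penalty with leading constant one

Let $U_k=(x_{k+1}-x_k)^2/\Delta$. Summing over the dyadic intervals $I\subset A$ of length $2^{-\hat p}$, with $0/0=0$, put
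$$\hat v=\sum_I\frac{|I|}{n_I}\sum_{k\le n,\ x_k\in I}V_k,\qquad V_k=U_k. \tag{6}$$

**Theorem 2.** *Let Assumptions 1–3 hold. Take $\mathcal M_n=\{m:p\le\hat p\}$ and $\mathrm{pen}(m)=2\hat vD_m/(n\Delta)$. For every $\varepsilon>0$, almost surely,*
$$\|\hat b_{\hat m}-b_A\|_n^2\le(1+\varepsilon)\inf_{m\in\mathcal M}\|\hat b_m-b_A\|_n^2+\mathcal R_n. \tag{7}$$

The estimator has no constant to calibrate and does not depend on $\varepsilon$. The infimum in (7) runs over all of $\mathcal M$.

## 4. Adaptive estimation of the diffusion coefficient

Define $\hat\sigma_m^2$ and $\hat m$ by (3), with $U_k$ in place of $Y_k$. In this section, $\hat p$ is the largest integer with $4^{\hat p}\le1\vee n_A$, and $\hat v$ is given by (6) with $V_k=\frac23U_k^2$. The remainder is
$$\tilde{\mathcal R}_n=K\Delta^\alpha\frac{n_A}n+\frac\zeta n .$$

For $\nu>0$, consider the observable event
$$\Omega_\nu=\big\{\Delta n_I\ge\nu|I|(1\vee T_A)\text{ for every dyadic }I\subset A\text{ with }|I|^{-2}\le1\vee n_A\big\}.$$
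It says that no part of $A$ is left unexplored. By Proposition 1(v) below, there are constants $\nu_0,\Delta_0>0$ such that, for $\Delta\le\Delta_0$ and all $x,q>0$,
$$\mathbb P(\Omega_{\nu_0}^c,\ T_A\ge x)\le C_qx^{-q}. \tag{8}$$

**Theorem 3.** *Let Assumptions 1–3 hold.*

(i) *If $\mathrm{pen}(m)\ge\kappa D_m/n$ with $\kappa>2\int_A\sigma^4$, then almost surely*
$$\|\hat\sigma^2_{\hat m}-\sigma_A^2\|_n^2\le C\inf_{m\in\mathcal M_n}\Big(\inf_{t\in S_m}\|t-\sigma_A^2\|_n^2+\mathrm{pen}(m)\Big)+\tilde{\mathcal R}_n.$$

(ii) *If $\mathrm{pen}(m)=\kappa D_m/n$ with $0<\kappa<2\int_A\sigma^4$, and $\mathcal M_n$ contains a model with $p=\hat p$, then on $\Omega_\nu$*
$$\|\hat\sigma^2_{\hat m}-\sigma_A^2\|_n^2\ge c\,n_A^{1/2}/n-\tilde{\mathcal R}_n.$$

(iii) *If $\mathcal M_n=\{m:p\le\hat p\}$ and $\mathrm{pen}(m)=2\hat vD_m/n$, then for every $\varepsilon>0$, on $\Omega_\nu$,*
$$\|\hat\sigma^2_{\hat m}-\sigma_A^2\|_n^2\le(1+\varepsilon)\inf_{m\in\mathcal M}\|\hat\sigma^2_m-\sigma_A^2\|_n^2+\tilde{\mathcal R}_n.$$

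Part (i) contains Theorem 2 of [7], with any universal constant larger than $2$. It also covers the fixed horizon $n\Delta=1$.

## 5. Examples

### 5.1. Stationary moments do not give a valid penalty

Fix any $\kappa_0>0$. Let $\sigma$ be smooth with values in $[\epsilon,1]$, equal to $1$ on $A$ and to $\epsilon$ outside $A'$. Let $b(x)=-\lambda(x-10)$, and take $X$ stationary. All the assumptions of [7] hold.

Itô's formula gives $\mathbb E(X_0-10)^2\le1/(2\lambda)$. So for small $\epsilon$ and large $\lambda$,
$$\kappa_0\mathbb E\sigma^2(X_0)<1=\int_A\sigma^2,\qquad \kappa_0\mathbb E\sigma^4(X_0)<2=2\int_A\sigma^4.$$
Take $\Delta=n^{-2/5}$ and the maximal dimension $N_n=n^{0.55}$, which [7] allows. Since $n_A\le n$ and $\mathbb En_A=n\mathbb P(X_0\in A)$, we have $n_A\ge c'n$ with probability at least $c'$, for some $c'>0$.

With the penalty $\kappa_0\mathbb E\sigma^2(X_0)D_m/(n\Delta)$, Theorem 1(ii) shows that the risk is at least of order $n^{-3/10}$. The right side of (2) is $O(n^{-2/5})$. Hence (2) fails, whatever $\kappa_0$ is.

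Likewise, with the penalty $\kappa_0\mathbb E\sigma^4(X_0)D_m/n$, Theorem 3(ii) and (8) give a risk at least of order $n^{-1/2}$. The oracle bound would be $O(n^{-2/3})$.

### 5.2. Models now covered

The simulations in [7] include $\sigma(x)=c(1+x^2)^{1/2}$ and $\sigma(x)=c/\cosh x$. These models violate the global bounds on $\sigma$ assumed there, but they satisfy Assumptions 1–3. So does every model with smooth coefficients of linear growth and $\sigma>0$, including the null recurrent and transient ones.

## 6. Proofs

### 6.1. A common regression model

We treat the two coefficients together, with the following notation.

| target $s$ | $a$ | $v$ | $y_k$ |
|---|---|---|---|
| $b$ | $\Delta$ | $\sigma^2$ | $\sqrt\Delta\,Y_k$ |
| $\sigma^2$ | $1$ | $2\sigma^4$ | $U_k$ |

Put $\bar v=\int_Av$ and $t_k=k\Delta$. Let $\mathbb E_k$ denote conditional expectation given $\mathcal F_{t_k}$. Vectors are indexed by the $k\le n$ with $x_k\in A$, and $|\cdot|$ is the Euclidean norm.

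Let $y_k^*$ be $y_k$ computed from the path stopped at its first exit from $A''$ after $t_k$. Write
$$y=f+\xi+e,\qquad f_k=\sqrt a\,s(x_k),\qquad \xi_k=y_k^*-\mathbb E_ky_k^*.$$
On $\{x_k\in A\}$, for all $q\ge1$ and $0<u\le1$,
$$\mathbb E_k\xi_k^2=v_\Delta(x_k),\qquad \sup_A|v_\Delta-v|\le C\Delta^{1/4},\qquad \mathbb E_k\exp(c|\xi_k|)\le C, \tag{9}$$
$$\mathbb E_k\big|\xi_k-\mathbb E(\xi_k\mid\mathcal F_{t_{k+1}-u\Delta})\big|^q\le C_qu^{q/2}, \tag{10}$$
$$\mathbb E_k|e_k|^{2q}\le C_q(a\Delta^\alpha)^q. \tag{11}$$

To check these, start the process at $x\in A$. Its exit time $\rho$ from $A''$ satisfies $\mathbb P_x(\rho\le\Delta)\le C\exp(-c/\Delta)$. By linear growth, $y_k$ has bounded conditional moments. Hence $y_k-y_k^*$ is smaller than any power of $\Delta$ in every $L^q$.

The variable $(X_{\Delta\wedge\rho}-x)/\sqrt\Delta$ is sub-Gaussian. In every $L^q$, it differs from $\sigma(x)W_\Delta/\sqrt\Delta$ by $O(\Delta^{1/4})$, and the last fraction $u$ of the step contributes $O(\sqrt u)$ to it. This gives (9) and (10). In the same way, $V_k$ has bounded conditional moments and $\mathbb E_kV_k=v(x_k)+O(\Delta^{1/4})$.

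By Itô's formula, $a^{-1/2}\mathbb E_ky_k^*$ equals, in the two cases,
$$\frac1\Delta\mathbb E_x\int_0^{\Delta\wedge\rho}b(X_t)\,dt,\qquad \frac1\Delta\mathbb E_x\int_0^{\Delta\wedge\rho}\big[\sigma^2(X_t)+2(X_t-x)b(X_t)\big]dt .$$
Since $\mathbb E_x(X_{t\wedge\rho}-x)=O(t)$, Taylor's formula shows that each is $s(x)+O(\Delta^{\alpha/2})$. This gives (11).

Now number the successive visits to $A$. The conditionally centred partial sums $M_j$ of $\xi_k^2$, or of $e_k^2/(a\Delta^\alpha)$, satisfy $\|M_j\|_q\le C_q\sqrt j$. Therefore $\sup_j(M_j-j)_+$ has bounded moments, and
$$|\xi|^2\le Kn_A+\zeta,\qquad |e|^2\le a\Delta^\alpha(Kn_A+\zeta). \tag{12}$$

For a function space $S$, let $\Pi_S$ be the orthogonal projection on $\{(t(x_k))_k:t\in S\}$. Put
$$\chi^2(S)=|\Pi_S\xi|^2,\qquad \Pi_m=\Pi_{S_m},\qquad B_m=|f-\Pi_mf|^2.$$
If $\mathcal V$ is a subspace of some $S_m$, let $S_p(\mathcal V)$ be the space of functions whose restriction to each dyadic interval of length $2^{-p}$, rescaled to $[0,1]$, lies in $\mathcal V$.

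**Proposition 1.** *Fix $\varepsilon,\nu>0$ and such a space $\mathcal V$, of dimension $d$. Constants may depend on $\mathcal V$. There is $\Delta_0>0$ such that the following hold for $\Delta\le\Delta_0$.*

(i) *For all $p\ge0$, $\chi^2(S_p(\mathcal V))\le(\bar v+\varepsilon)d2^p+\zeta$.*

(ii) *On $\Omega_\nu$, $\chi^2(S_m)\ge(\bar v-\varepsilon)D_m-\zeta$ for all $m$ with $p\le\hat p$.*

(iii) *On $\Omega_\nu$, $|\langle\xi,f-\Pi_mf\rangle|\le\varepsilon(B_m+D_m)+\zeta$ for all $m$.*

(iv) *On $\Omega_\nu$, either $|\hat v-\bar v|\le\varepsilon$ or $an_A\le\zeta$.*

(v) *For some constant $\nu_0>0$, $T_A\le\zeta$ outside $\Omega_{\nu_0}$.*

Put $\mathrm{Pen}=na\,\mathrm{pen}$ and $Q_m=|\Pi_m(\xi+e)|^2$. The loss of the estimator in $S_m$, multiplied by $na$, is
$$\mathcal L_m=|\Pi_my-f|^2=B_m+Q_m.$$
Let $R$ denote any quantity of the form $Ka\Delta^\alpha n_A+\zeta$. If $\Delta>\Delta_0$, then $n_A\le R$, and (12) gives $\mathcal L_m\le R$ for every $m$. All the theorems are then immediate, so we assume $\Delta\le\Delta_0$.

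### 6.2. Proof of Theorems 1(i) and 3(i)

Choose $\varepsilon$ with $(1+\varepsilon)(1+2\varepsilon)(\bar v+2\varepsilon)\le\kappa$. Then choose $j$ with $(\bar v+\varepsilon)(r_{\max}+1)2^{-j}\le\varepsilon$.

Let $m=(p,r)$ and $m'=(p',r')$. If $p'\le p+j$, then $S_m+S_{m'}\subset S_{(p+j,r_{\max})}$. Otherwise $S_m+S_{m'}\subset S_{p'-j}(\mathcal V)$ with $\mathcal V=S_{(j,r')}+S_{(0,r_{\max})}$, and the dimension of this space is at most $(1+(r_{\max}+1)2^{-j})D_{m'}$. Applying Proposition 1(i) to finitely many spaces $\mathcal V$ gives, for all $m,m'$,
$$\chi^2(S_m+S_{m'})\le(\bar v+2\varepsilon)D_{m'}+CD_m+\zeta.$$

Let $m\in\mathcal M_n$ and $z=\chi(S_m+S_{\hat m})+|e|$. Comparing the penalized contrasts of $\Pi_{\hat m}y$ and $\Pi_mf$ gives
$$\mathcal L_{\hat m}\le B_m+\mathrm{Pen}(m)-\mathrm{Pen}(\hat m)+2z\big(\mathcal L_{\hat m}^{1/2}+B_m^{1/2}\big).$$
The last term is at most $\mathcal L_{\hat m}/(1+\varepsilon)+B_m/\varepsilon+(1+2\varepsilon)z^2$. By the choice of $\varepsilon$ and (12),
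$$(1+2\varepsilon)z^2\le\kappa D_{\hat m}+CD_m+R.$$
Since $\kappa D_{\hat m}\le\mathrm{Pen}(\hat m)$, we obtain $\mathcal L_{\hat m}\le C(B_m+\mathrm{Pen}(m))+R$. ∎

### 6.3. Proof of the remaining statements

The index $\hat m$ minimizes
$$\mathrm{crit}(m)=B_m+\Gamma_m-Q_m+\mathrm{Pen}(m),\qquad \Gamma_m=2\langle\xi+e,f-\Pi_mf\rangle .$$
Apply Proposition 1 with a smaller $\varepsilon$, and absorb $e$ by Cauchy–Schwarz and (12). We get $Q_m\le(\bar v+\varepsilon)D_m+R$ for all $m$. On $\Omega_\nu$ we also get
$$|\Gamma_m|\le\varepsilon(B_m+D_m)+R\ \text{ for all }m,\qquad Q_m\ge(\bar v-\varepsilon)D_m-R\ \text{ for }p\le\hat p.$$
Since $s$ is Lipschitz, every $m'=(\hat p,r)$ satisfies $B_{m'}\le L^2an_A4^{-\hat p}\le4L^2$.

*Subcritical penalties.* Take $\varepsilon<\min(1,\kappa,(\bar v-\kappa)/3)$ and $m'=(\hat p,r)\in\mathcal M_n$. On $\Omega_\nu$,
$$-Q_{\hat m}-R\le\mathrm{crit}(\hat m)\le\mathrm{crit}(m')\le-(\bar v-\kappa-2\varepsilon)D_{m'}+R.$$
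Thus $\mathcal L_{\hat m}\ge c(an_A)^{1/2}-R$, which is Theorem 3(ii).

*Data-driven penalties.* On $\Omega_\nu\cap\{|\hat v-\bar v|\le\varepsilon\}$, for small $\varepsilon$ and $p\le\hat p$,
$$|\mathrm{crit}(m)-\mathcal L_m|\le|\Gamma_m|+2|\hat vD_m-Q_m|\le5\varepsilon(B_m+D_m)+R\le C\varepsilon\mathcal L_m+R,$$
with $C$ independent of $\varepsilon$. Therefore
$$\mathcal L_{\hat m}\le(1+C\varepsilon)\min_{p\le\hat p}\mathcal L_m+R.$$
On the rest of $\Omega_\nu$ we have $an_A\le\zeta$. Then $B_{\hat m}+D_{\hat m}\le C(1+\zeta)$, so $\mathcal L_{\hat m}\le R$.

If $m=(p,r)$ has $p>\hat p$, put $m'=(\hat p,r)$. Then $Q_{m'}\le Q_m$, so $\mathcal L_{m'}\le\mathcal L_m+4L^2$. The minimum can thus be extended to $\mathcal M$, which proves Theorem 3(iii).

For the drift, take $\nu=\nu_0$. Outside $\Omega_{\nu_0}$ we have $an_A=T_A\le\zeta$. There the lower bound (5) is trivial, and the data-driven choice satisfies $\mathcal L_{\hat m}\le R$ as above. This proves Theorems 1(ii) and 2. ∎

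## 7. Proof of Proposition 1

We first fix the order of magnitude of the time spent near $A$. We then prove a crude bound for a single cell of the partition, which disposes of rare events and of poorly visited cells. The exact constant comes from two separate arguments, according to whether cells contain many points or few.

### 7.1. Tools

We use the classical formulas for the scale function, speed density and Green function of a diffusion on an interval [15], and three inequalities.

**(T1)** ([4]) Let $\lambda_k$ be predictable and let $Z_k$ be martingale differences with conditional $q$-th absolute moments at most $1$, where $q\ge2$. Then
$$\Big\|\max_j\Big|\sum_{k\le j}\lambda_kZ_k\Big|\Big\|_q\le C_q\Big\|\Big(\sum_k\lambda_k^2\Big)^{1/2}\Big\|_q.$$
Also, $\|\sum_k\mathbb E(Z_k\mid\mathcal G_k)\|_q\le C_q\|\sum_kZ_k\|_q$ for any $Z_k\ge0$ and any filtration $(\mathcal G_k)$.

**(T2)** (John–Nirenberg; [10], Chapter VI) If $(\Phi_k)$ is adapted, $\Phi_0=0$ and $\mathbb E(|\Phi_n-\Phi_{k-1}|\mid\mathcal G_k)\le z$ for $1\le k\le n$, then $\|\Phi_n\|_q\le Cqz$.

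**(T3)** ([1], Theorem 1) Let $\phi_k$ be predictable vectors and let $Z_k$ be conditionally centred and sub-Gaussian with variance proxy $z^2$. Put $S=\sum\phi_kZ_k$ and $G=\sum\phi_k\phi_k^\top$. For fixed $\lambda>0$, with probability at least $1-\exp(-x)$,
$$S^\top(G+\lambda\mathrm{Id})^{-1}S\le z^2\big(\ln\det(\mathrm{Id}+G/\lambda)+2x\big).$$

### 7.2. Episodes near $A$

Apply the strong Markov property at the entrance time into $A'$. It suffices to prove uniform moment bounds in the following setting:

- $X_0\in A'$ is deterministic;
- $x_k=X_{t_k}$, where $t_k=t_1+(k-1)\Delta$ and $0<t_1\le\Delta$;
- either $X_0\in\partial A'$ or $T:=t_n\ge1$.

Let $\mathsf p_t(x,y)$ be the transition density of the process killed on leaving $A''$.

**Lemma 1.** *Put $g_t(x,y)=\exp(-ct-c(x-y)^2/t)$. For $x,y,y'\in A''$,*
$$\mathsf p_t(x,y)\le Ct^{-1/2}g_t(x,y),$$
$$|\mathsf p_t(x,y)-\mathsf p_t(x,y')|\le C|y-y'|^{1/4}t^{-5/8}\big(g_t(x,y)+g_t(x,y')\big).$$
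*Moreover, $\Delta\sum_{j\ge1}\mathsf p_{u+j\Delta}(x,y)\ge c$ for $x,y\in A'$ and $0\le u\le\Delta\le\Delta_0$.*

*Proof.* The speed density $\mathfrak m$ is bounded above and below on $A''$, and is Hölder of order $1/2$. The kernel $k_t=\mathsf p_t/\mathfrak m(y)$ is symmetric, and its Dirichlet form is comparable to $\int\varphi'^2$ on $H_0^1(A'')$. The spectral theorem, Poincaré's inequality and $\|\varphi\|_\infty^2\le2\|\varphi\|_2\|\varphi'\|_2$ give
$$k_t\le Ct^{-1/2}\exp(-ct),\qquad \|\partial_yk_t(x,\cdot)\|_2^2+|\partial_tk_t|\le Ct^{-3/2}\exp(-ct).$$

In the identity $k_t(x,y)=\int k_{t/2}(x,z)k_{t/2}(y,z)\mathfrak m(z)\,dz$, every $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$. The exponential martingale inequality then supplies the Gaussian factor in the first bound.

The bound on $\partial_yk_t$ gives $|\mathsf p_t(x,y)-\mathsf p_t(x,y')|\le C|y-y'|^{1/2}t^{-3/4}$. Its geometric mean with the first bound is the second bound.

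Finally, the Green function $\int_0^\infty\mathsf p_t\,dt$ is bounded below on $A'\times A'$. By the bounds on $k_t$ and $\partial_tk_t$, the Riemann sum differs from it by $O(\sqrt\Delta)$. ∎

Let $\tau_1$ be the entrance time into $A'$. Let $\rho_i$ be the first exit from $A''$ after $\tau_i$, and $\tau_{i+1}$ the next return to $A'$. These times may be infinite. We call $[\tau_i,\rho_i)$ the $i$-th *episode*.

Given its start, an episode has a length with a bounded exponential moment, and this length exceeds some $c>0$ with probability at least $1/2$. So the expected number of $\tau_i$ in a time interval of length at most $1$ is at most $C$ times the probability that there is one.

In the interior of $A'$, the unkilled process has transition density
$$\bar{\mathsf p}_t(x,y)=\sum_i\mathbb E_x\big[\mathsf p_{t-\tau_i}(X_{\tau_i},y);\ \tau_i<t\big]. \tag{13}$$
Every episode with $\tau_i>0$ starts on $\partial A'$. Lemma 1 therefore has two consequences. First, $\bar{\mathsf p}_t(x,\cdot)\le C$ on $[-1/2,3/2]$ if $t\ge1/2$ or $x\in\partial A'$. Second, if $J$ runs over the dyadic intervals of $A$ of length $H\le\sqrt t\le1$, then for all real $x$,
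$$\omega(x):=\sum_J\int_J\Big(\sup_J\bar{\mathsf p}_t(x,\cdot)-\bar{\mathsf p}_t(x,y)\Big)dy\le C\Big(\frac H{\sqrt t}\Big)^{1/4}\mathbb P_x(\tau_1\le t). \tag{14}$$

Let $\mathcal J=\#\{i:\tau_i\le T\}$. For $\Lambda=1,2,4,\dots$, put $E_\Lambda=\{\Lambda\le\mathcal J<2\Lambda\}$. The next lemma replaces ergodicity.

**Lemma 2.** $\sum_\Lambda\mathbb P(E_\Lambda)^{1/2}\le C$.

*Proof.* Let $F_+(k)=\sup_{x\in A'}\mathbb P_x(\mathcal J>k)$ and $F_-(k)=\sup_{x\in A'}\mathbb P_x(\mathcal J\le k)$. The strong Markov property gives $F_+(k+l)\le F_+(k)F_+(l)$.

From any start in $A'$, the first episode passes through a prescribed $x\in A'$ with probability at least $c_0>0$. Restarting there only delays the later episodes. Hence $F_+(k)\le1-c_0F_-(k)$.

Let $k_*$ be the first $k\ge1$ with $F_+(k)\le1-c_0/2$. It exists because $F_-(k)\to1$. Then $\mathbb P(\mathcal J>jk_*)\le(1-c_0/2)^j$. For $k<k_*$, take $j=\lfloor(k_*-1)/k\rfloor$. We have
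$$1-c_0/2<F_+(jk)\le\exp(-c_0jF_-(k)),$$
so $\mathbb P(\mathcal J\le k)\le Ck/k_*$. These two tail bounds prove the lemma. ∎

By Lemma 2 and Cauchy–Schwarz, $\mathbb E|Z|^q\le C\sup_\Lambda\|Z1_{E_\Lambda}\|_{2q}^q$ for any variable $Z$. We therefore fix $\Lambda$ and put $N=\Lambda/\Delta$. We discard the design points with $t_k\ge\tau_{2\Lambda}$, which changes nothing on $E_\Lambda$.

### 7.3. The occupation measure

For $\varphi$ supported in $A$, put $\mu(\varphi)=\Delta\sum_k\varphi(x_k)$. For an interval $I\subset A$, put $\ell_I=\mu(1_I)/|I|$. Norms of functions refer to Lebesgue measure.

**Lemma 3.** *For bounded $\varphi$,*
$$\|\mu(\varphi)\|_q\le Cq\big(\Delta\|\varphi\|_\infty+\Lambda\|\varphi\|_1\big). \tag{15}$$
*If also $\int\varphi=0$ and $\varphi$ is supported in an interval of length $H$, then*
$$\|\mu(\varphi)\|_q\le Cq\big(\Delta\|\varphi\|_\infty+\sqrt{\Delta\Lambda}\,\|\varphi\|_2+\Lambda H^{1/8}\|\varphi\|_1\big). \tag{16}$$
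*Finally,*
$$\mathbb P(E_\Lambda,\ \ell_I\le c\Lambda)\le C\exp\big(-c\min(\Lambda,N|I|)\big). \tag{17}$$

*Proof.* Given $\mathcal F_{t_k}$, the expectation of $\Delta\sum_{l>k}\varphi(x_l)$ has the form $\int\varphi\,\mathcal G$. Each of the at most $2\Lambda$ episodes contributes to $\mathcal G$ an average of partial sums of $\Delta\sum_{j\ge0}\mathsf p_{u+j\Delta}(x,\cdot)$. Here $0<u\le\Delta$, and either $u=\Delta$ or $x\in\partial A'$. By Lemma 1, on $A$,
$$\mathcal G\le C\Lambda,\qquad |\mathcal G(y)-\mathcal G(y')|\le C\Lambda|y-y'|^{1/4}.$$

The first bound and (T2) give (15). For (16), expand the square and condition each cross term on its earlier time:
$$\mathbb E_k\Big(\Delta\sum_{l\ge k}\varphi(x_l)\Big)^2\le\Delta^2\|\varphi\|_\infty^2+C\Delta\Lambda\|\varphi\|_2^2+C\big(\Delta\|\varphi\|_\infty+\Lambda\|\varphi\|_1\big)\Lambda H^{1/4}\|\varphi\|_1.$$
Then apply (T2) again.

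For (17), extend the time grid indefinitely. Let $Z_i$ be $\Delta$ times the number of grid times spent in $I$ during episode $i$. Given the start of that episode, Lemma 1 yields $\mathbb EZ_i\ge c|I|$ and $\mathbb EZ_i^2\le C(\Delta+|I|)\mathbb EZ_i$. So $\mathbb E\exp(-\lambda Z_i)\le\exp(-c\lambda|I|/2)$ for $\lambda=c'/(\Delta+|I|)$. On $E_\Lambda$, the first $\Lambda-1$ episodes end before $T$. Chernoff's bound gives (17). ∎

From now on $D=2^p$ and $h=1/D$. A *cell* is a dyadic interval of length $h$. For deterministic $z$, we write $Z\prec z$ if $\|Z\|_q\le C_{q,\theta}D^\theta z$ for all $q$ and all $\theta>0$. An event is *negligible* if its probability is at most $C_qD^{-q}$ for all $q$. These bounds must be uniform in $n$, $\Delta$, $\Lambda$ and the starting conditions.

A maximum of polynomially many variables preserves $\prec$. If $Z\prec z$, then $\{|Z|>D^\theta z\}$ is negligible. When proving that an event is negligible, we may take $D$ large. Finally, for $Z_p\ge0$,
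$$Z_p1_{E_\Lambda}\prec D^{1-c}\quad\Longrightarrow\quad Z_p\le\varepsilon2^p+\zeta\ \text{ for all }p. \tag{18}$$
Indeed, $\mathbb E[(Z_p-\varepsilon D)_+^q1_{E_\Lambda}]\le(\varepsilon D)^{q-q'}\mathbb E[Z_p^{q'}1_{E_\Lambda}]$ is summable in $p$ for large $q'$, and Lemma 2 applies.

### 7.4. A single cell

**Lemma 4.** *Let $I$ be a cell, and let $\chi_I^2$ be the value of $\chi^2$ for the polynomials of degree at most $r=r_{\max}$ on $I$. Then $\chi_I^21_{E_\Lambda}\prec1$.*

*Proof. Step 1: a visited cell is rarely almost empty.* We show that, for $M\ge1$,
$$\mathbb P(E_\Lambda,\ 0<n_I\le N/M)\le CD^{1/6}M^{-1/36}. \tag{19}$$
We may assume that $M$ is large, $M\ge(4D)^6$ and $N\ge M$. If $\Lambda\ge M^{1/2}$, then (19) follows from (17).

Otherwise put $w=M^{-1/6}\le h/4$ and $t=\sqrt w$. On the event in (19), $\Delta\le\Delta n_I\le w^3$. Let $I'$ be $I$ shortened by $w$ at each end. Consider three events.

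1. *The path first hits $\bar I$ in $(T-2t,T]$.* Then either $X_{T-2t}$ is outside $I$ and within $t^{1/3}$ of it, or the path travels a distance $t^{1/3}$ in time $2t$. If $T\le2t$, only the second case can occur. By the density bound after (13) and Chebyshev's inequality, the probability is at most $Ct^{1/3}$.
2. *After first hitting $\bar I$, the path does not reach $I'$ within time $t$.* Consider the unit interval adjacent to $I'$ in which it lies. It leaves this interval by the far end with probability $O(w)$, and the mean exit time is $O(w)$. The probability is at most $Cw/t$.
3. *After first reaching $I'$, the path leaves $I$ within time $3w^3$.* The probability is at most $Cw$.

If $n_I>0$ and none of these occurs, the path stays in $I$ during a subinterval of $[0,T]$ of length $3w^3$. Then $\Delta n_I\ge3w^3-\Delta\ge2w^3$, a contradiction. Since $t^{1/3}=M^{-1/36}$, this proves (19).

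*Step 2: the design in $I$ is rarely degenerate.* Fix $\theta\in(0,1)$. For $M=1,2,4,\dots$, let $\mathcal A_M$ be the event that $N/M<n_I\le NM$ and that at least one of the following holds:

- (a) $n_I\le M^\theta$;
- (b) each dyadic interval of $A$ of length $M^{-2}$ contains at most $n_I/(6r+1)$ design points.

By (15), the count in an interval $J$ has an exponential tail at scale $1+N|J|$. Also $\max(N/M,M^\theta)\ge\frac12M^\theta(1+NM^{-2})$. With (19), this gives
$$\mathbb P(E_\Lambda,\ n_I>0,\ \mathcal A_M^c)\le C_\theta D^{1/6}M^{-1/36}.$$

*Step 3: the bound $\|\chi_I^21_{\mathcal A_M}\|_q\le C_{q,\theta}M^{3\theta}$.* In case (a), bound $\chi_I^2$ by the sum of $\xi_k^2$ over the first $M^\theta$ visits to $I$.

In case (b), let $\psi$ be a nonzero polynomial of degree at most $r$. At least half of the design points in $I$ are at distance at least $M^{-2}$ from all its complex roots. Factorizing $\psi$ shows that $|\psi|\ge(M^{-2}/2)^r\sup_I|\psi|$ at these points. Let $\phi$ be the vector of monomials rescaled to $I$, and $G=\sum_k\phi\phi^\top(x_k)$. Then
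$$\lambda\mathrm{Id}\le G\le CNM\,\mathrm{Id},\qquad \lambda=cNM^{-4r-1}.$$

Write $\xi=\xi'+\xi''$, where $\xi_k'$ is $\xi_k$ clipped at $\pm M^\theta$ and conditionally recentred. Since $G^{-1}\le2(G+\lambda\mathrm{Id})^{-1}$, (T3) bounds the contribution of $\xi'$ in $L^q$ by $C_qM^{2\theta}\ln(2M)$. By (9), the conditional $L^q$ norms of $\xi_k''$ are at most $C_{q,\theta}M^{-2r-1}$. So (T1) and (15) show that $\lambda^{-1}|\sum_k\phi(x_k)\xi_k''|^2$ has bounded moments. This proves the bound.

Finally, split according to the first $M$ for which $\mathcal A_M$ occurs. For $\theta<1/(216q)$, Cauchy–Schwarz gives
$$\|\chi_I^21_{E_\Lambda}\|_q\le C_{q,\theta}\sum_MM^{3\theta}\min\big(1,D^{1/6}M^{-1/36}\big)^{1/(2q)}\le C_{q,\theta}D^{18\theta}.\qquad∎$$

Write $\chi^2=\chi^2(S_p(\mathcal V))$, which is a sum over cells. The elements of $\mathcal V$ are polynomials on a fixed dyadic partition. So on $E_\Lambda$ each cell contributes $\prec1$, and
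$$\chi^21_{E_\Lambda}\prec D. \tag{20}$$
By (18), negligible events can therefore be ignored in proving (i). Set $\delta=10^{-3}$.

### 7.5. Proof of (i) when $N\ge D^{1+\delta}$

Group the cells into dyadic *blocks* $J$ of length $H=2^{-\lfloor p/2\rfloor}$. Put $\beta=\delta/8$. Call $J$ *rich* if $\ell_J\ge\Lambda D^{-\beta}$, and *poor* otherwise.

**Rich blocks.** Rescale an orthonormal basis of $\mathcal V$ to an $L^2(I)$-orthonormal vector $\phi_I$, so that $|\phi_I|\le Ch^{-1/2}$. Put
$$G_I=\mu(\phi_I\phi_I^\top),\qquad z_I(j)=\sqrt\Delta\sum_{k\le j}\phi_I(x_k)\xi_k.$$
When $G_I$ is invertible, the cell contributes $z_I(n)^\top G_I^{-1}z_I(n)$ to $\chi^2$.

For $I\subset J$, apply (16) to the entries of $\phi_I\phi_I^\top-H^{-1}1_J\mathrm{Id}$. This gives
$$\|G_I-\ell_J\mathrm{Id}\|\prec\Lambda\big(\sqrt{D/N}+H^{1/8}\big)\le C\Lambda D^{-4\beta}.$$
So, outside a negligible event, all cells of rich blocks satisfy
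$$\|G_I/\ell_J-\mathrm{Id}\|\le D^{-\beta}. \tag{21}$$

Let $\Psi=\sum_{I\subset J}|\phi_I|^2$. Expanding the squares,
$$\sum_{I\subset J}|z_I(n)|^2-\mu(\Psi v_\Delta)=\Delta\sum_k\Psi(x_k)\big(\xi_k^2-v_\Delta(x_k)\big)+2\sqrt\Delta\sum_k\xi_k\sum_{I\subset J}z_I(k-1)^\top\phi_I(x_k).$$
By (T1) and (15), $\max_{I,j}|z_I(j)|^2\prec\Lambda$ and $\mu(\Psi)\prec\Lambda H/h$. In both martingales on the right, the sum of the squared coefficients is therefore $\prec\Lambda^2H/h$. By (T1), the right side is $\prec\Lambda(H/h)^{1/2}$.

Divide by $\ell_J$. Use (21), (9), the identity $\mu(\Psi)=\sum_{I\subset J}\operatorname{tr}G_I$ and the Hölder continuity of $v$. Outside a negligible event, each rich block contributes to $\chi^2$ the amount
$$dD\int_Jv+O\big(DH(\Delta^{1/4}+D^{-\beta})\big). \tag{22}$$

**Poor blocks.** We claim that, on $E_\Lambda$, the poor blocks containing a design point have total length $\prec D^{-\beta/8}$. If $\Lambda\ge D^{\beta/2}$, then by (17) there are no poor blocks outside a negligible event.

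Suppose that $\Lambda<D^{\beta/2}$. Then $\Delta\le H^2D^{-\delta/2}$. Put $\eta=D^{-\beta/2}$ and $\varrho=D^{-\beta/8}$. A poor block satisfies $\Delta n_J<\eta H$.

Start the process at the centre of $J$, with any phase of the infinite time grid. Let $Z_J$ be $\Delta$ times the number of grid times spent in $J$ before the process is at distance $\varrho$ from the centre. With probability at least $1/2$, the first stay in $J$ contributes at least $cH^2$ to $Z_J$. From $\partial J$, the process reaches distance $\varrho$ before returning to the centre with probability at most $CH/\varrho$. So the supremum $u$ over phases of $\mathbb E\exp(-Z_J/(\eta H))$ satisfies
$$u\le(1-cH/\eta)u+CH/\varrho.$$
It follows that $\mathbb P(Z_J\le\eta H)\le C\eta/\varrho$.

Take $q$ blocks whose centres are more than $\varrho$ apart, and suppose that all these centres are hit before $T$. In the order of first hitting, each of the first $q-1$ variables $Z_J$ is determined before the next centre is hit. Hence the probability that $E_\Lambda$ occurs, all the centres are hit and all $q$ blocks are poor is at most $q!(C\eta/\varrho)^{q-1}$.

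If at least $6q\varrho/H$ poor blocks have their centre hit, there are at least $(\varrho/H)^q$ such separated tuples. By Markov's inequality, this has probability at most
$$C_q\varrho^{-q}(\eta/\varrho)^{q-1}\le C_qD^{1-q\beta/4}.$$
The range of the path is an interval, so at most two visited blocks have an unvisited centre. Since $q$ is arbitrary, the claim follows.

By Lemma 4, the poor blocks contribute $\prec D^{1-\beta/8}$ to $\chi^2$ on $E_\Lambda$. Together with (22) and (18), this proves (i) in the present range, for $\Delta_0$ small.

### 7.6. Proof of (i) when $N<D^{1+\delta}$

Here the Gram matrices may be singular. We use the last instants of each sampling step to compare the design with one whose fine positions are drawn in advance. The use of a short final time interval is in the spirit of Fournier and Printems [11]. The comparison with independent uniform points is in the spirit of Haghtalab, Roughgarden and Shetty [13].

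Take dyadic blocks $J$ of length $H=2^{-\lceil3p/4\rceil}$. Put $t=D^{-1/4}\Delta$ and $x_k^-=X_{t_k-t}$ for $k\ge2$. Remove the design point $x_1$, which lowers $\chi^2$ by at most $\xi_1^21_A(x_1)$.

Define $\xi_k'$ by clipping $\mathbb E(\xi_k\mid\mathcal F_{t_{k+1}-t})$ at $\pm D^\delta$ and recentring under $\mathbb E_k$. Set $\xi_k'=0$ if $x_k\notin A$. These operations do not increase the conditional variance. By (9), (10), (T1) and (15),
$$|\xi_k'|\le2D^\delta,\qquad \mathbb E_k\xi_k'^2\le v_\Delta(x_k),\qquad |\xi-\xi'|^2\prec ND^{-1/4}\le D^{3/4+\delta}.$$

We next bound $\sum_k\omega(x_k^-)$, with $\omega$ as in (14). Consider the windows $[t_k-t,t_k]$ that begin before $\tau_{2\Lambda}$ and contain a visit to $A'$. Their number is at most the sum of $2+(\rho_i-\tau_i)/\Delta$ over the episodes $i\le2\Lambda$, which is $\prec N$. By (T1), the sum of their conditional probabilities is also $\prec N$.

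Since $\Delta\ge1/N$, we have $H/\sqrt t\le D^{-1/8+\delta/2}$. So (14) and (15) show that, on $E_\Lambda$ and outside a negligible event,
$$\sum_{k=2}^n\omega(x_k^-)\le D^{0.97},\qquad \max_In_I\le D^{2\delta}.$$

Now consider the Markov chain $x_2^-,\,x_2,\,(\xi_2',x_3^-),\,x_3,\dots$, with no point discarded. Define a new law $\mathbb P^*$ by changing only the transitions from $x_k^-$ to $x_k$. On each block, replace the transition density by its supremum over the block, and then divide the whole kernel by $1+\omega(x_k^-)$. The original kernel is at most $1+\omega$ times the new one. Hence, for every event $F$ of the chain,
$$\mathbb P\Big(F,\ \sum_k\omega(x_k^-)\le D^{0.97}\Big)\le\exp(D^{0.97})\,\mathbb P^*(F).$$

Under $\mathbb P^*$, a point that falls in $J$ is uniform on $J$, whatever the past. We can thus construct the chain from independent uniform variables $u_{J,j}\in J$ drawn in advance, placing the $j$-th visit to $J$ at $u_{J,j}$. Given this whole array, the $\xi_k'$ are still martingale differences with the same conditional variances.

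Condition on the array. Fix integers $(j_J)$ such that the design $\{u_{J,j}:j\le j_J\}$ has at most $D^{2\delta}$ points in each cell. There are at most $\exp(CD^{3/4}\ln D)$ choices. The projection $\Pi$ for this design is deterministic and block diagonal over cells. Each diagonal block has trace at most $d$, and each row has $\ell^1$ norm at most $D^\delta$.

Attach to each $u_{J,j}$ the noise $\xi'$ of the corresponding visit, or zero if that visit does not occur. Expand $\xi'^\top\Pi\xi'$ in the order of time. It is at most $d\sum_I\sup_Iv_\Delta$ plus a martingale. This martingale moves only at the at most $D^{1+2\delta}$ selected visits, and its increments are bounded by $CD^{3\delta}$. By Azuma's inequality, it exceeds $D^{0.995}$ with probability at most $\exp(-cD^{0.982})$.

This bound remains negligible after summing over $(j_J)$ and multiplying by $\exp(D^{0.97})$. So, under $\mathbb P$, on $E_\Lambda$ and outside a negligible event, the projection for the actual design satisfies
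$$|\Pi\xi'|^2\le dD\big(\bar v+C\Delta^{1/4}+CD^{-1/2}\big)+D^{0.995}.$$
Restoring $\xi-\xi'$ and the point $x_1$ adds a term $\prec D^{0.88}$. Now (20) and (18) complete the proof of (i).

### 7.7. Proof of (ii)–(v)

Let $\Xi=\Lambda/(1\vee T_A)$. By (17) with $I=A$, we have $\Xi1_{E_\Lambda}\prec1$. On $\Omega_\nu$,
$$\ell_I\ge\nu\Lambda/\Xi\qquad\text{for dyadic }I\text{ with }|I|^{-2}\le1\vee n_A. \tag{23}$$
For (ii)–(iv), all bounds are understood on $E_\Lambda\cap\Omega_\nu$, and $\mathcal V=S_{(0,r)}$.

**Assertion (ii).** If $p\le\hat p$, then $D^2\le1\vee n_A\prec N$. So the event $\{p\le\hat p\}$ is negligible unless $N\ge D^{3/2}$. In that case Section 7.5 applies, and by (23) all blocks are rich outside a negligible event. Sum (22) over the blocks and apply (18).

**Assertion (iv).** On $\{\hat p=p\}$ we may again assume $N\ge D^{3/2}$. Each cell has $n_I\ge\nu Nh/\Xi$. By (T1) and (15),
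$$\sum_{x_k\in I}(V_k-\mathbb E_kV_k)\prec(Nh)^{1/2}.$$
So $|\hat v-\bar v|\le C(\Delta^{1/4}+D^{-1/8})$ outside a negligible event. For small $\Delta_0$, the event $\{\hat p=p,\ |\hat v-\bar v|>\varepsilon\}$ is therefore negligible. On it, $an_A\le4D^2$. Summing moments over $p$ proves (iv).

**Assertion (iii).** Let $s_m$ be the $L^2(A)$ projection of $s$ on $S_m$, and let $g=s_A-s_m$. Since $s$ is Lipschitz, $\|g\|_\infty\le Ch$, and $|s_m'|\le C$ on each cell. Put $\mathcal W=aN\|g\|_2^2$. We first show that
$$\mathcal W\le C\,\Xi\,(B_m+1). \tag{24}$$

Let $w$ be the smallest length allowed in (23), and put $\mathcal I=aN/\Xi$. On $\Omega_\nu$ we have $\mathcal I\le n_A/\nu$, so $\mathcal Iw^2\le4/\nu$. This proves (24) if $w>ch$.

If $w\le ch$, apply (23) to the intervals of length $w$. For $\psi\in S_m$, with derivatives taken cell by cell,
$$a\sum_{x_k\in A}(s-\psi)^2(x_k)\ge\nu\mathcal I\Big(\tfrac12\|s_A-\psi\|_2^2-w^2\|(s_A-\psi)'\|_2^2\Big).$$
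Equivalence of norms on polynomials gives $\|(s_A-\psi)'\|_2\le C+Ch^{-1}\|s_A-\psi\|_2$. For $c$ small, the right side above is thus at least $\nu\mathcal I(\frac14\|g\|_2^2-Cw^2)$. Minimizing over $\psi$ proves (24).

Let $\mathbf g=(\sqrt a\,g(x_k))_k$, so that $f-\Pi_mf=\mathbf g-\Pi_m\mathbf g$. By (15) and (T1), both $|\mathbf g|^2$ and $\langle\xi,\mathbf g\rangle^2$ are $\prec1+\mathcal W$. We claim that
$$|\Pi_m\mathbf g|^2\prec D^{-1/8}(D+\mathcal W). \tag{25}$$
This is clear if $\mathcal W\le D^{1/2}$.

Otherwise $N\ge cD^{5/2}$. Outside a negligible event, $n_A\ge\nu N/\Xi\ge D^2$, so (23) and (21) give $G_I\ge\frac12\Lambda D^{-\beta}\mathrm{Id}$ for every cell. Since $\int g\phi_I=0$, (16) yields
$$|\Pi_m\mathbf g|^2\le\frac{2aD^\beta}{\Delta\Lambda}\sum_I|\mu(g\phi_I)|^2\prec D^\beta\big(1+\mathcal W(D/N+D^{-1/4})\big).$$
On the negligible event, use $|\Pi_m\mathbf g|\le|\mathbf g|$. This proves (25).

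Now $|\langle\xi,\Pi_m\mathbf g\rangle|\le\chi(S_m)|\Pi_m\mathbf g|$. Combining (20), (24) and (25) gives
$$\langle\xi,f-\Pi_mf\rangle^2\le Z\,(D+B_m),\qquad Z\prec D^{7/8}.$$
So the inner product is at most $\frac\varepsilon2(D+B_m)+Z/\varepsilon$ in absolute value, and (18) gives (iii).

**Assertion (v).** The episode lengths have bounded exponential moments. So there is $C_1\ge1$ such that, on $E_\Lambda$, $T_A\le C_1\Lambda$ except with probability at most $\exp(-\Lambda)$. The intervals in the definition of $\Omega_\nu$ then have length at least $(C_1N)^{-1/2}$.

By (17), all dyadic $I$ with $|I|\ge\Lambda^{-1/2}$ satisfy $\ell_I\ge c\Lambda$, except with probability $C_q\Lambda^{-q}$. Let $I$ be a shorter dyadic interval, of length at least $(C_1N)^{-1/2}$, with dyadic parent $I^+$. Then (16) gives
$$\|\ell_I-\ell_{I^+}\|_q\le C_q\Lambda|I|^{1/8}.$$
By a union bound, all these differences are at most $\Lambda|I|^{1/16}$, except with probability $C_q\Lambda^{-q}$. Along a chain of ancestors they sum to at most $C\Lambda^{31/32}$.

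For large $\Lambda$, all the relevant intervals therefore satisfy $\ell_I\ge c\Lambda/2$. With $\nu_0=c/(2C_1)$, we obtain $\mathbb P(E_\Lambda\setminus\Omega_{\nu_0})\le C_q\Lambda^{-q}$ for every $q$. By (15), $T_A1_{E_\Lambda\setminus\Omega_{\nu_0}}$ has moments bounded uniformly in $\Lambda$. Lemma 2 gives (v). ∎
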